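\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\imag}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Topological Rigidity of $SU(3)$ Gauge Fields in the Honeycomb Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the band topology of three-component particles in a honeycomb lattice for every uniform $SU(3)$ gauge field and every choice of the three tunneling rates. It depends on a single number, $I=\mathrm{Im}\Tr W$, where $W$ is the Wilson loop around a hexagon. When $I\neq0$, the three lowest bands are separated by direct gaps larger than an explicit multiple of $|I|$, and their Chern numbers are $\sgn(I)\,(3,-6,3)$. When $I=0$, both gaps close. There are therefore exactly two phases, neither of them trivial, and the same holds in the square lattice. This proves a numerical observation of Bornheimer, Miniatura and Gr\'emaud and locates every transition driven by the gauge field. The rigidity is specific to three components: for each $N\geq4$, we construct $(N+1)^{\lfloor (N-1)/2\rfloor}$ distinct phases with uniform $SU(N)$ gauge fields.
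\end{abstract}

\maketitle

\section{Introduction}

Laser-assisted tunneling can rotate the internal state of an ultracold atom as it moves through an optical lattice. The atom then experiences a non-Abelian gauge field, described by one unitary matrix per link~\cite{Osterloh,Dalibard,Goldman}. Uniform fields are the simplest to produce, and it is natural to ask which topological bands they can generate.

Barnett, Boyd and Galitski showed that three internal states are enough to obtain nonzero Chern numbers~\cite{Barnett}. They placed clock and shift matrices on the links of the square lattice, related the resulting model to the Hofstadter model, and found the values $(-3,6,-3)$. Bornheimer, Miniatura and Gr\'emaud introduced the honeycomb counterpart and computed $(3,-6,3)$ numerically~\cite{BMG}. They also reported that all the other link matrices and tunneling rates they tried gave $\pm(3,-6,3)$. Different values appeared only with spin-dependent potentials or non-unitary hopping. Later work has considered interactions~\cite{Hafez}, additional magnetic and color-flip fields~\cite{Yau}, and a photonic implementation~\cite{Wong}.

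To our knowledge, the observation of Ref.~\cite{BMG} has not been explained, and no rule is known that gives the Chern numbers of a general $SU(3)$ gauge field. The observation is surprising. A band touching has codimension three, so in two dimensions one parameter can drive a transition, which generically transfers one unit of Chern number. Here the gauge field has eight parameters and the tunneling rates supply two more. Even with an Abelian flux, the Chern numbers of the honeycomb lattice do not follow the square-lattice rule~\cite{Sato,AEG}. We show that the whole ten-parameter family nevertheless contains only two phases, distinguished by the Wilson loop.

The paper has three parts. Section~\ref{sec:model} defines the models and states the result. In Section~\ref{sec:topo}, we derive an identity that compares the spin populations of a Bloch state on the two sublattices. It keeps the gaps open, which allows us to compute the Chern numbers in a limit of weakly coupled chains. Section~\ref{sec:trans} locates the topological transitions and examines spin-dependent tunneling and other numbers of components. We conclude in Section~\ref{sec:conc}. All results are analytical, and three technical steps are given in the appendices.

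\section{$SU(N)$ tight-binding models and the Wilson loop}
\label{sec:model}

\subsection{General properties}

Each $A$ site of the honeycomb lattice is joined to three $B$ sites by vectors $\bm\delta_a$, $a=1,2,3$. Hopping along $\bm\delta_a$ is described by $-t_aU_a$, with $t_a>0$ and $U_a\in U(N)$. We allow a spin-independent energy offset $\Delta$ between the sublattices. We take $\Delta\geq0$, since the other sign only exchanges their roles. Let
\begin{equation}
P=U_1^\dagger U_2,\qquad Q=U_1^\dagger U_3,
\end{equation}
and let $x=e^{\imag\theta_1}$, $y=e^{\imag\theta_2}$, with $\theta_1=\mathbf k\cdot(\bm\delta_2-\bm\delta_1)$ and $\theta_2=\mathbf k\cdot(\bm\delta_3-\bm\delta_1)$. After $U_1$ and a Bloch phase are absorbed into the $B$ spinor, the Bloch Hamiltonian is
\begin{equation}
\mathcal H=\begin{pmatrix}\Delta/2&-M^\dagger\\-M&-\Delta/2\end{pmatrix},\quad
M=t_1+t_2xP+t_3yQ .
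\label{eq:H}
\end{equation}
Overall phases of the $U_a$ only translate the Brillouin zone, so $U(N)$ and $SU(N)$ fields are equivalent for our purposes.

The matrices $X=M^\dagger M$ and $Y=MM^\dagger$ have the same eigenvalues $\mu_1\geq\dots\geq\mu_N\geq0$. We denote their normalized eigenvectors by $v_n$ and $u_n$, respectively. The $2N$ energies are $\pm E_n$, with $E_n=(\mu_n+\Delta^2/4)^{1/2}$, and $-E_n$ is the $n$th band from the bottom. The direct gaps are
\begin{equation}
g_n=\min_{\mathbf k}\,(E_n-E_{n+1}),\qquad 1\leq n<N .
\end{equation}
We call the bands \emph{separated} when all $g_n$ are positive. The Chern number of a nondegenerate eigenvector $v$ is
\begin{equation}
C=\frac1{2\pi}\int(\partial_1\mathcal A_2-\partial_2\mathcal A_1)\,d\theta_1d\theta_2,
\quad \mathcal A_j=\imag v^\dagger\partial_jv ,
\label{eq:chern}
\end{equation}
where $\partial_j=\partial/\partial\theta_j$. The opposite orientation of the Brillouin zone would reverse all signs.

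Suppose that the bands are separated. For $n<N$ we have $\mu_n>0$ and $u_n\propto Mv_n$, so $u_n$ and $v_n$ have the same Chern number $C_n$. This also holds for $n=N$, because both sets of Chern numbers sum to zero. The eigenvectors of $\mathcal H$ with energies $E_n$ and $-E_n$ are proportional to
\begin{equation}
\Big(v_n,\ \frac{-Mv_n}{E_n+\Delta/2}\Big),\qquad
\Big(\frac{M^\dagger u_n}{E_n+\Delta/2},\ u_n\Big).
\end{equation}
Both bands therefore have Chern number $C_n$, independently of $\Delta$. At $\Delta=0$, the two central bands may meet at zero energy. As in Ref.~\cite{BMG}, their Chern numbers are then defined by taking $\Delta>0$.

We work in a basis where $P=\diag(p_1,\dots,p_N)$, with $p_i=e^{\imag\alpha_i}$. Then
\begin{equation}
M=L(\theta_1)+t_3yQ,\qquad L=\diag(\ell_1,\dots,\ell_N),
\label{eq:chain}
\end{equation}
with $\ell_i=t_1+t_2xp_i$. This describes spin-conserving zigzag chains coupled by $Q$. We will use the quantities
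\begin{equation}
d_i=|\ell_i|^2,\qquad f_{ij}=|Q_{ij}|^2-|Q_{ji}|^2 .
\end{equation}
The rows and columns of $Q$ are unit vectors, so $\sum_jf_{ij}=0$.

\subsection{The Wilson loop of an $SU(3)$ gauge field}

Transport around a hexagon acts on the spin by
\begin{equation}
W=U_1^\dagger U_3U_2^\dagger U_1U_3^\dagger U_2=QP^\dagger Q^\dagger P ,
\end{equation}
and we set $I=\mathrm{Im}\Tr W$. A permutation of the three links replaces $W$ by a conjugate of $W$ or $W^\dagger$, and so preserves $|I|$.

Now take $N=3$. Since $W\in SU(3)$, we have $\det(1-W)=-2\imag I$. Thus $I$ vanishes exactly when some spin state returns unchanged, phase included, after one loop.

For $N=3$, the relations $\sum_jf_{ij}=0$ leave a single asymmetry,
\begin{equation}
f_{12}=f_{23}=f_{31}\equiv f ,
\label{eq:f}
\end{equation}
a fact familiar from quark mixing~\cite{Branco}. From $\Tr W=\sum_{ij}p_i\bar p_j|Q_{ij}|^2$ we obtain
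\begin{equation}
I=\sum_{i<j}f_{ij}\sin(\alpha_i-\alpha_j)=-2Sf .
\label{eq:I}
\end{equation}
Here $S=\frac12\sum_i\sin(\alpha_{i+1}-\alpha_i)$, with indices modulo 3, is the signed area of the triangle $p_1p_2p_3$. It is positive when the vertices are in counterclockwise order.

Our main result is the following. It holds for all $U_1,U_2,U_3\in U(3)$, all $t_a>0$ and all $\Delta$.

(i) \emph{With $t_{\min}$ and $t_{\max}$ the smallest and largest tunneling rates,}
\begin{equation}
g_1,\,g_2\ \geq\ \frac{t_{\min}t_{\max}}{12\sqrt{36t_{\max}^2+\Delta^2}}\,|I| .
\label{eq:gap}
\end{equation}

(ii) \emph{If $I\neq0$, then}
\begin{equation}
(C_1,C_2,C_3)=\sgn(I)\,(3,-6,3).
\label{eq:main}
\end{equation}

(iii) \emph{If $I=0$, then $g_1=g_2=0$.}

We prove these statements in Sections~\ref{sec:gaps}, \ref{sec:chern} and~\ref{sec:wall}, respectively.

\section{Topological properties}
\label{sec:topo}

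\subsection{Bulk spectrum - Band gaps}
\label{sec:gaps}

Consider Eq.~\eqref{eq:chain} with $N=3$ and, for the moment, an arbitrary diagonal matrix $L$. Because $Q$ is unitary, $X$ and $Y$ have the same diagonal,
\begin{equation}
X_{ii}=Y_{ii}=d_i+t_3^2+2t_3\,\mathrm{Re}(y\bar\ell_iQ_{ii}).
\label{eq:diag}
\end{equation}
For $i\neq j$, their entries are
\begin{equation}
\begin{aligned}
X_{ij}&=t_3\,(y\bar\ell_iQ_{ij}+\bar y\ell_j\bar Q_{ji}),\\
Y_{ij}&=t_3\,(y\bar\ell_jQ_{ij}+\bar y\ell_i\bar Q_{ji}).
\end{aligned}
\label{eq:off}
\end{equation}
The two squared moduli contain the same interference term, $2t_3^2\,\mathrm{Re}(y^2\bar\ell_i\bar\ell_jQ_{ij}Q_{ji})$. Their difference is therefore
\begin{equation}
|X_{ij}|^2-|Y_{ij}|^2=t_3^2\,(d_i-d_j)f_{ij}.
\label{eq:diff}
\end{equation}

Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. The spectral decomposition of $X$ gives the adjugate matrix
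\begin{equation}
\adj(\mu_2-X)=-(\mu_1-\mu_2)(\mu_2-\mu_3)\,v_2v_2^\dagger ,
\end{equation}
also when eigenvalues coincide (see Ref.~\cite{Denton} for this classical formula). Its $(l,l)$ entry is the minor $(\mu_2-X_{ii})(\mu_2-X_{jj})-|X_{ij}|^2$. We write the same equation for $Y$ and subtract. By Eqs.~\eqref{eq:f}, \eqref{eq:diag} and~\eqref{eq:diff},
\begin{multline}
(\mu_1-\mu_2)(\mu_2-\mu_3)\big(|v_{2,l}|^2-|u_{2,l}|^2\big)\\
=t_3^2f\,(d_i-d_j).
\label{eq:key}
\end{multline}

This identity is the origin of the rigidity. The last factor on the left compares the populations of spin state $l$ on the two sublattices, and its modulus is at most one. Hence, at every $\mathbf k$,
\begin{equation}
(\mu_1-\mu_2)(\mu_2-\mu_3)\geq t_3^2\,|f|\max_{i,j}|d_i-d_j| .
\label{eq:ineq}
\end{equation}
A related mechanism is known for neutrinos in matter, where a nonzero Jarlskog invariant prevents level crossings~\cite{Jarlskog,Naumov}.

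For a gauge field,
\begin{equation}
d_i=t_1^2+t_2^2+2t_1t_2\,\mathrm{Re}(xp_i).
\label{eq:d}
\end{equation}
The maximum in Eq.~\eqref{eq:ineq} is then $2t_1t_2h$, where $h$ is the horizontal width of the triangle with vertices $xp_i$. This triangle lies in a rectangle with sides $h$ and $2$, and covers at most half of it. Thus $h\geq|S|$, and Eq.~\eqref{eq:I} shows that the right side of Eq.~\eqref{eq:ineq} is at least $t_1t_2t_3^2|I|$. Any of the three links can be called the third, so
\begin{equation}
(\mu_1-\mu_2)(\mu_2-\mu_3)\geq t_1t_2t_3\,t_{\max}\,|I| .
\label{eq:product}
\end{equation}

It remains to bound the two factors separately. Let $t_{\rm mid}$ be the intermediate rate. The norm of $X-\sum_at_a^2$ is at most $2(t_1t_2+t_2t_3+t_3t_1)\leq6t_{\max}t_{\rm mid}$. Each factor in Eq.~\eqref{eq:product} is therefore at most $12t_{\max}t_{\rm mid}$, so each is at least $t_{\min}t_{\max}|I|/12$. Finally,
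\begin{equation}
E_n-E_{n+1}=\frac{\mu_n-\mu_{n+1}}{E_n+E_{n+1}},
\end{equation}
and $\mu_n\leq9t_{\max}^2$. This proves Eq.~\eqref{eq:gap}. For $\Delta=0$ it reads $g_n\geq t_{\min}|I|/72$.

\subsection{Bulk spectrum - Chern numbers}
\label{sec:chern}

We again allow any smooth, $2\pi$-periodic, diagonal $L(\theta_1)$. With $\omega=e^{2\pi\imag/3}$, define
\begin{equation}
\zeta(\theta_1)=d_1+\omega d_2+\omega^2d_3 .
\end{equation}
It vanishes only where all three $d_i$ are equal. Suppose that $f\neq0$ and that $\zeta$ never vanishes, and let $w$ be the winding number of $\zeta$ around the origin.

By Eq.~\eqref{eq:ineq}, the bands are separated for every $t_3>0$. We may therefore perturb $L$ slightly and then make $t_3$ arbitrarily small, without changing the Chern numbers. We first add small constants to the $\ell_i$ so that they never vanish. We then adjust their moduli so that each $d_i$ is shifted by a small constant. By Sard's theorem, these constants can be chosen so that all zeros of the differences $d_i-d_j$ are simple.

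At small $t_3$, the topology is determined by the crossings of the chain levels $d_i$, as in the weak-coupling calculation of Thouless \emph{et al.}~\cite{TKNN}. Appendix~\ref{app:chains} proves, for any $N$, that
\begin{equation}
C_n=\sum_{(i,j)}\sgn f_{ij}.
\label{eq:cross}
\end{equation}
The sum has one term for each value of $\theta_1$ at which the $n$th largest level changes from $d_i$ to $d_j$ as $\theta_1$ increases.

To evaluate it, note that
\begin{equation}
2\,\mathrm{Re}\big(\omega^{1-i}\zeta\big)=3d_i-(d_1+d_2+d_3).
\end{equation}
The largest level is thus $d_i$ when $\arg\zeta$ lies within $\pi/3$ of $2\pi(i-1)/3$. A counterclockwise passage between two of these sectors changes $i$ into $i+1$, and contributes $\sgn f$ by Eq.~\eqref{eq:f}. A clockwise passage contributes $-\sgn f$. Each of the three sector boundaries is crossed a net number $w$ of times, so $C_1=3w\sgn f$. The smallest level is governed in the same way by $-\zeta$, which gives $C_3=C_1$. Since the three Chern numbers sum to zero,
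\begin{equation}
(C_1,C_2,C_3)=w\,\sgn(f)\,(3,-6,3).
\label{eq:w}
\end{equation}

For a gauge field with $I\neq0$, both $f$ and $S$ are nonzero. The three $d_i$ are never all equal, because $h\geq|S|$. By Eq.~\eqref{eq:d}, the largest $d_i$ belongs to the point $p_i$ closest to $e^{-\imag\theta_1}$. As $\theta_1$ increases by $2\pi$, the three points are visited once in clockwise order, so $w=-\sgn S$. Equations~\eqref{eq:I} and~\eqref{eq:w} now give Eq.~\eqref{eq:main}.

The function $I$ is real analytic and not identically zero. Almost every uniform $SU(3)$ gauge field therefore has topological bands.

\subsection{Finite system - Edge modes}

Separated bands can still overlap in energy~\cite{BMG}, and statement (i) does not guarantee a charge gap. Suppose, however, that a charge gap is present above band $1$, $2$, $4$ or $5$. Statement (iii), proved below, then forces $I\neq0$. The total Chern number below the gap is $3\sgn I$ above bands $1$ and $4$, and $-3\sgn I$ above bands $2$ and $5$.

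By the bulk-edge correspondence, this total equals the net number of chiral modes on an edge~\cite{Hatsugai,KRS}. Every such gap is thus crossed by a net three modes per edge, and fermions filling the bands below it have Hall conductance $\pm3$ in units of the conductance quantum. No uniform $SU(3)$ gauge field gives a trivial insulator at these fillings.

\section{Topological transitions}
\label{sec:trans}

\subsection{Transitions driven by the gauge field}
\label{sec:wall}

Let $I=0$. Appendix~\ref{app:wall} shows that every neighborhood of $(P,Q)$ contains gauge fields with $I>0$ and gauge fields with $I<0$. If $g_1$ were positive, the Chern number of $v_1$ would be defined and constant in some neighborhood. This contradicts Eq.~\eqref{eq:main}, which gives both values $\pm3$ there. Applying the same argument to $v_3$ shows that $g_2=0$, and statement (iii) follows.

The transitions of the family~\eqref{eq:H} thus occur exactly on the set $I=0$. The two gaps always close together, and the tunneling rates cannot drive a transition.

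As an example, consider the link matrices of Ref.~\cite{BMG}: the clock matrix $U_2=\mathcal D=\diag(\bar\omega,1,\omega)$, the cyclic shift $U_3=\mathcal U$ with $\mathcal Ue_i=e_{i+1}$, and
\begin{equation}
U_1=\mathcal V=e^{\imag\varphi(\lambda_1+\lambda_4+\lambda_6)}
=e^{-\imag\varphi}\big[1+(e^{3\imag\varphi}-1)\Pi\big].
\end{equation}
Here the $\lambda_a$ are Gell-Mann matrices and $\Pi$ projects onto $(1,1,1)$. The matrix $\mathcal U$ commutes with $\mathcal V$, and $\mathcal U\mathcal D^\dagger\mathcal U^\dagger=\omega\mathcal D^\dagger$. Hence $W=\omega\mathcal V^\dagger\mathcal D^\dagger\mathcal V\mathcal D$. The projectors $\Pi$ and $\mathcal D^\dagger\Pi\mathcal D$ are orthogonal to each other, so $\Tr W=\omega(1+2\cos3\varphi)$ and
\begin{equation}
I=\frac{\sqrt3}{2}\,(1+2\cos3\varphi).
\label{eq:example}
\end{equation}

The transitions lie at $\varphi=2\pi/9$ and $4\pi/9$, modulo $2\pi/3$. The value $\varphi=0$ gives $(3,-6,3)$. The value $\varphi=2\pi/(3\sqrt3)$ lies between the two transitions and gives $(-3,6,-3)$. These are the two sets found numerically in Ref.~\cite{BMG} for these two gauge fields.

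This example also shows that the linear dependence on $|I|$ in Eq.~\eqref{eq:gap} is optimal. The gaps are Lipschitz functions of $\varphi$ and vanish at the simple zeros of Eq.~\eqref{eq:example}. The linear dependence on $t_{\min}$ is optimal as well: the chain levels~\eqref{eq:d} cross when the weakest link is removed, so $g_n\leq2t_{\min}$.

Equation~\eqref{eq:gap} further gives a threshold for transitions driven by spin-dependent potentials. A periodic perturbation of norm smaller than half its right side cannot close any of the four noncentral gaps, or change the total Chern number below them.

\subsection{Comparison with the square lattice}

A uniform gauge field in the square lattice has the Bloch Hamiltonian
\begin{equation}
\mathcal H_{\rm sq}=-(t_2xP+t_3yQ+\mathrm{H.c.}).
\end{equation}
This is the uniform limit of $(t_1^2-X)/t_1$ as $t_1\to\infty$. Dividing Eq.~\eqref{eq:product} by $t_1^2$, we find that its eigenvalues $\epsilon_1\leq\epsilon_2\leq\epsilon_3$ satisfy
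\begin{equation}
(\epsilon_2-\epsilon_1)(\epsilon_3-\epsilon_2)\geq t_2t_3\,|I| .
\end{equation}
For $I\neq0$ the gaps remain open in the limit, so Eq.~\eqref{eq:main} still holds. The proof of statement (iii) then applies unchanged.

The model of Ref.~\cite{Barnett} has $P=\mathcal U$ and $Q=\mathcal D$. It has $I=-3\sqrt3/2$, and we recover its Chern numbers $(-3,6,-3)$. For pure $SU(3)$ gauge fields, the two lattices have the same phase diagram. The greater variety reported for the honeycomb lattice in Ref.~\cite{BMG} requires the additional terms used there.

\subsection{Spin-dependent tunneling}

Equation~\eqref{eq:w} requires only one of the three links to be unitary. It therefore also solves models with arbitrary spin-dependent, spin-conserving tunneling along the chains.

For $f\neq0$, the bands of these models touch if and only if $\zeta$ has a zero. One direction is Eq.~\eqref{eq:ineq}. For the other, at a zero of $\zeta$ we can write $L=\rho\Phi$, with $\rho\geq0$ and $\Phi$ unitary. The eigenvalues of $X$ are then $\rho^2+t_3^2+2\rho t_3\cos(\theta_2+\beta_i)$, where $e^{\imag\beta_i}$ are the eigenvalues of $\Phi^\dagger Q$. These three functions of $\theta_2$ have the same average. None can stay strictly above, or strictly below, the other two, so both gaps close.

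For instance, take $L=t\diag(1,r,1)+tx\mathcal D$ and $Q=\mathcal U$, with $r>0$. The equality $d_1=d_3$ requires $x=\pm1$. The equality $d_2=d_1$ then requires $(r+1)^2=1$ or $(r-1)^2=3$, respectively. There is thus a single transition, at $r=1+\sqrt3$, for every $t_3>0$. Below it the Chern numbers are $(3,-6,3)$, as at $r=1$. Above it they vanish, because for large $r$ the level $d_2$ is always the largest and $w=0$.

\subsection{Other numbers of components}
\label{sec:N}

For $N=2$, the bands are never separated. Choose $x$ and $y$ so that $xP$ and $yQ$ belong to $SU(2)$. A real linear combination of $SU(2)$ matrices is a multiple of an $SU(2)$ matrix, so $\mu_1=\mu_2$ at this point.

For $N\geq3$, take $t_1\neq t_2$, distinct points $p_i$ labeled counterclockwise modulo $N$, and $f_{ij}\neq0$ for all $i\neq j$. A line meets the unit circle at most twice, so no three of the levels~\eqref{eq:d} coincide. Appendix~\ref{app:chains} therefore applies when $t_3$ is small.

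The $r$ largest levels belong to $r$ consecutive points $p_i$. As $\theta_1$ increases by $2\pi$, this set of labels changes from $\{j+1,\dots,j+r\}$ to $\{j,\dots,j+r-1\}$ once for each $j$. In the sum of Eq.~\eqref{eq:cross} over $n\leq r$, crossings inside the set cancel in pairs. What remains is
\begin{equation}
c_r\equiv C_1+\dots+C_r=\sum_{j=1}^N\sgn f_{j+r,\,j}.
\label{eq:cr}
\end{equation}
It follows that
\begin{equation}
c_r\in\{-N,-N+2,\dots,N\},\qquad c_{N-r}=-c_r .
\label{eq:allowed}
\end{equation}

For $N=3$, unitarity excludes $c_1=\pm1$ through Eq.~\eqref{eq:f}. For $N\geq4$, it excludes nothing: Appendix~\ref{app:N} constructs a gauge field for every sequence obeying Eq.~\eqref{eq:allowed}. Exactly $(N+1)^{\lfloor(N-1)/2\rfloor}$ sets of Chern numbers thus occur in this regime. For $N=4$ they are $(c,-c,-c,c)$ with $c=0,\pm2,\pm4$, which includes a trivial phase. We do not claim that this list is complete at general tunneling rates.

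\section{Conclusion}
\label{sec:conc}

We have obtained the complete topological phase diagram of uniform $SU(3)$ gauge fields in the honeycomb and square lattices. The bands are separated exactly when the Wilson loop has no eigenvalue equal to one. Their Chern numbers are then $\pm(3,-6,3)$, with the sign of $\mathrm{Im}\Tr W$, and the same quantity bounds the direct gaps from below. Three components are exceptional: two never give separated bands, while four or more give at least five phases.

Several questions remain. We have not determined which gauge fields have a charge gap, nor classified the phases produced by strong spin-dependent potentials. For $N\geq4$, the phase diagram away from weakly coupled chains is also left open.

\appendix

\section{Weakly coupled chains}
\label{app:chains}

Consider Eq.~\eqref{eq:chain} for any $N$, with smooth periodic $\ell_i$. Assume that the $\ell_i$ never vanish, that the differences $d_i-d_j$ have only simple zeros, that no three $d_i$ coincide, and that $f_{ij}\neq0$ for $i\neq j$. We show that, for small $t_3>0$, the bands are separated and Eq.~\eqref{eq:cross} holds.

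Write $X=\diag(d_i)+t_3Z+t_3^2$, where $Z$ is independent of $t_3$. At a crossing $d_i=d_j$, Eq.~\eqref{eq:off} expresses $Z_{ij}$ as a term in $y$ of modulus $\sqrt{d_i}\,|Q_{ij}|$ plus a term in $\bar y$ of modulus $\sqrt{d_i}\,|Q_{ji}|$. Hence $Z_{ij}$ does not vanish there, and it winds $\sgn f_{ij}$ times as $\theta_2$ increases by $2\pi$.

Fix $n$, and cut the Brillouin zone along the finitely many circles $\theta_1=\mathrm{const}$ where the $n$th largest level changes label. Around each cut, choose a strip, independent of $t_3$, with two properties. In it, $|Z_{ij}|$ is bounded away from zero, and the pair $d_i,d_j$ stays at a positive distance from the other levels. Outside these strips, the $n$th largest level $d_i$ is uniformly isolated. There $\mu_n$ is simple for small $t_3$, and $v_n=e_i+O(t_3)$ up to a phase.

Inside a strip, $\mu_n$ is within $O(t_3)$ of $d_i$ or $d_j$. The block of $\mu_n-X$ on the other $N-2$ components then has a uniformly bounded inverse. Eliminating these components shows that $(v_{n,i},v_{n,j})$ is an eigenvector, with eigenvalue $\mu_n$, of a Hermitian $2\times2$ matrix $K$ with
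\begin{equation}
K_{12}=t_3Z_{ij}+O(t_3^2)\neq0 .
\end{equation}
The elimination preserves the dimension of the eigenspace, so $\mu_n$ is simple. Both components are nonzero, and
\begin{equation}
\frac{v_{n,j}}{v_{n,i}}=\frac{\mu_n-K_{11}}{K_{12}}
\label{eq:ratio}
\end{equation}
has a real, nonzero numerator. This ratio therefore winds $-\sgn f_{ij}$ times along the cut.

We now compute the Chern number by patching gauges~\cite{Kohmoto}. On the closed cylinder between two cuts where the $n$th largest level is $d_i$, we have shown that $v_{n,i}\neq0$. Choose there the smooth gauge $v^{(i)}$ with $v_{n,i}>0$. At a cut with $i$ on the left and $j$ on the right, $v^{(j)}=e^{\imag\chi}v^{(i)}$, where $\chi$ is minus the phase of the ratio~\eqref{eq:ratio}. Thus $\mathcal A^{(i)}_2-\mathcal A^{(j)}_2=\partial_2\chi$.

By Stokes' theorem, the cut contributes $\frac1{2\pi}\oint d\chi=\sgn f_{ij}$ to Eq.~\eqref{eq:chern}. If there is no cut, the gauge is global and $C_n=0$. This proves Eq.~\eqref{eq:cross}.

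\section{Gauge fields with $I=0$}
\label{app:wall}

We show that $I=-2Sf$ takes both signs arbitrarily close to each of its zeros. The matrix $P$ is kept diagonal throughout.

If $f\neq0$, then $S=0$, and at least two of the $p_i$ coincide. Move the third slightly away from them if necessary. Separating the two in either order then gives either sign of $S$.

If $f=0$, we first perturb $P$ so that $S\neq0$. It remains to obtain both signs of $f$. We use the fact that $Q$ can now be made symmetric by rephasing~\cite{Branco}, which is seen as follows. The cofactor of $Q_{ij}$ is $\bar Q_{ij}\det Q$. Applying this to $Q_{12}$ and $Q_{21}$ gives
\begin{equation}
f\det Q=Q_{12}Q_{23}Q_{31}-Q_{21}Q_{32}Q_{13}.
\label{eq:cof}
\end{equation}
Since $f=0$, we have $|Q_{ij}|=|Q_{ji}|$ for all three pairs. Conjugation by a diagonal unitary matrix leaves $P$ and $f$ unchanged, and can enforce $Q_{ij}=Q_{ji}$ for any two pairs. If one pair vanishes, we apply this to the other two. If none vanishes, Eq.~\eqref{eq:cof} gives the equality for the third pair.

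We may thus assume $Q=Q^T$. The function $f$ is real analytic and not identically zero on the connected group $U(3)$. There are therefore matrices $Q'$ arbitrarily close to $Q$ with $f(Q')\neq0$. The transpose of $Q'$ is equally close to $Q$ and has the opposite value of $f$.

\section{Gauge fields for $N\geq4$}
\label{app:N}

Label $N$ vertices by $0,\dots,N-1$ modulo $N$, and draw an arrow $i\to j$ when we want $f_{ij}>0$. For $1\leq r<N/2$, the $N$ edges $\{j,j+r\}$ form class $r$. We call $j\to j+r$ forward and the opposite arrow backward. By Eq.~\eqref{eq:cr}, prescribing $c_r$ amounts to prescribing the number of forward arrows in class $r$. For even $N$, the edges $\{j,j+N/2\}$ may be oriented freely.

We first meet these prescriptions in such a way that every vertex can be reached from every other. Let $q$ be the prescribed number of forward arrows in class 1. If $q=0$ or $q=N$, this class is already a directed cycle through all vertices. Otherwise we arrange it into the two paths
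\begin{equation}
0\to1\to\dots\to q,\qquad 0\to N-1\to\dots\to q .
\end{equation}
It then suffices to provide a path from $q$ to $0$.

Suppose that $2\leq q\leq N-2$. If the edge $\{0,q\}$ is free, or its class is to contain both directions, we orient it as $q\to0$. If not, its class consists of directed cycles, and one of them contains both $0$ and $q$.

The case $q=N-1$ follows from $q=1$ by the reflection $j\mapsto-j$. For $q=1$ there are three possibilities.
\begin{itemize}
\item If $N=4$, or class 2 is to contain both directions, choose $1\to3$ and $2\to0$. This gives the path $1\to3\to2\to0$.
\item If class 2 is entirely backward, use $1\to N-1\to\dots\to2\to0$.
\item If class 2 is entirely forward, follow $1\to3\to5\to\cdots$. For odd $N$, this reaches $0$. For even $N$, it reaches $N-1$, and we continue with $N-1\to N-2\to0$.
\end{itemize}
The remaining edges are oriented in any way compatible with the prescribed numbers.

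Every arrow now lies on a directed cycle. Choose one such cycle for each arrow, and add up unit currents along these cycles. The result is a real antisymmetric matrix $F$ with zero row sums and with $F_{ij}>0$ whenever $i\to j$. Let $\Pi$ project onto $(1,\dots,1)$, so that $F\Pi=\Pi F=0$. The matrix
\begin{equation}
Q=e^{-\kappa F}(1-2\Pi)=e^{-\kappa F}-2\Pi
\end{equation}
is unitary. Its off-diagonal entries are $-2/N-\kappa F_{ij}+O(\kappa^2)$, so
\begin{equation}
f_{ij}=\frac{8\kappa}{N}F_{ij}+O(\kappa^2).
\end{equation}
For small $\kappa>0$, all $f_{ij}$ have the required signs. With $P$ and the tunneling rates chosen as in Section~\ref{sec:N}, this gauge field has the prescribed values of $c_r$.

\end{document}
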